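# Transitive subfactors and Haag duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A von Neumann subalgebra $P$ of $N$ is called transitive if its unitaries move any normal state of $N$ arbitrarily close to any other. We first embed every von Neumann algebra with separable predual in a factor having a transitive hyperfinite subfactor. It follows that local unitaries can act topologically transitively on the pure states of a bipartite system which violates Haag duality. We then show that this behaviour is generic, both among commuting pairs of von Neumann algebras and among subalgebras of the injective type $\mathrm{III}_1$ factor, and that it never occurs in the presence of an operator valued weight.

## I. Introduction and preliminaries

Throughout, $H$ is a separable infinite dimensional complex Hilbert space. Von Neumann algebras have separable preduals, and subalgebras contain the unit. For a von Neumann algebra $N$, we write $U(N)$ for its unitary group and $S(N)$ for the set of its normal states, with the norm topology. The group $U(N)$ acts isometrically on $S(N)$ by $(u\cdot\varphi)(x)=\varphi(u^*xu)$.

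We use two deep results. A factor $N\neq\mathbf C$ is of type $\mathrm{III}_1$ if and only if every orbit of $U(N)$ is dense in $S(N)$ [CoSt]. There is only one injective factor of type $\mathrm{III}_1$ [Haa3]. We denote it by $R_\infty$; it is an infinite tensor product of $2\times2$ matrix algebras.

Two commuting von Neumann algebras $A,B\subset B(H)$ satisfy *Haag duality* if $A=B'$. Murray and von Neumann showed that this can fail for factors which generate $B(H)$ [MuNe]. Its meaning in terms of states has been studied recently. Van Luijk, Stottmeister and Wilming proved that it holds exactly when any two unit vectors inducing the same state on $B$ are approximately related by a unitary of $A$ [LSW2]. See [LiLu] for an entropic characterization. For dual factors, the Connes–Størmer theorem says that type $\mathrm{III}_1$ is the nontrivial case in which any two unit vectors are approximately related by a *local unitary* $uv$, with $u\in U(A)$ and $v\in U(B)$ (see [LSWW]).

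Does this last property force duality? It expresses that the two parties together control every pure state, and it is the two-sided counterpart of the criterion of [LSW2]. We have not seen the question posed in print, and we do not claim to settle a named conjecture. We show that the answer is negative, even when $A\cong B\cong R_\infty$ (Corollary 2.4), and that it becomes positive under a semifiniteness assumption (Proposition 3.1).

We also show that the counterexamples are generic (Theorem 3.2). The closest earlier results on generic algebras are those of Haagerup and Winsløw, who proved that a generic von Neumann algebra on $H$ is a type $\mathrm{III}_1$ factor [HaWi2], and of Fima, Le Maître, Mukherjee and Patri on subalgebras without conditional expectation [FLMP].

The cyclic shift used below is the coherent state exchange of Leung, Toner and Watrous [LTW]. The idea of iterating this exchange in an inductive limit appears in [LSW1], in the construction of multipartite embezzling systems. Here we adjoin the shift by a crossed product. This lets us move the states of an algebra by unitaries whose conditional expectations onto that algebra are scalars.

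**Definition 1.1.** A subgroup $\Gamma$ of $U(N)$ is *transitive in $N$* if all its orbits are dense in $S(N)$. A von Neumann subalgebra $P$ is *transitive in $N$* if $U(P)$ is. A commuting pair $(A,B)$ on $H$ is a *transitive pair* if
$$\inf\{\|uv\xi-\eta\| : u\in U(A),\ v\in U(B)\}=0$$
for all unit vectors $\xi,\eta\in H$.

**Proposition 1.2.** *Let $P\subset N\subset B(H)$ be von Neumann algebras with $N\neq\mathbf C$.*

(i) *If $P$ is transitive in $N$, then $P'\cap N=\mathbf C$, and $P$ and $N$ are type $\mathrm{III}_1$ factors.*

(ii) *If $P$ is transitive in $N$, then $(P,N')$ is a transitive pair.*

(iii) *If $N$ is a type III factor and $(P,N')$ is a transitive pair, then $P$ is transitive in $N$.*

**Proof.** (i) For a projection $e\in P'\cap N$, the continuous function $\varphi\mapsto\varphi(e)$ is constant on orbits, hence constant. So $e$ is $0$ or $1$. Thus $P'\cap N=\mathbf C$, both algebras are factors, and $P\ne\mathbf C$. Every normal state of $P$ extends to a normal state of $N$, so each of the two factors is transitive in itself. We conclude by [CoSt].

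(ii) A type III factor on a separable space has a cyclic and separating vector, so $N$ is in standard form. Write $\omega_\xi$ for the state induced on $N$ by a unit vector $\xi$, and $\xi_+$ for the vector of the natural cone which induces the same state. By [Haa1],
$$\|\xi_+-\eta_+\|^2\le\|\omega_\xi-\omega_\eta\|.$$

We claim that $\xi$ lies in the closure of $U(N')\xi_+$. The formula $ax\xi_+=x\xi$, for $x\in N$, defines a partial isometry $a\in N'$ with $a^*a\xi_+=\xi_+$. Since $N'$ is diffuse, there is a projection $e\in N'$ with $e\le a^*a$, $e\neq a^*a$ and $\|\xi_+-e\xi_+\|<\varepsilon$. The projections $1-e$ and $1-aea^*$ are nonzero, hence equivalent in $N'$. So $ae$ extends to a unitary $v\in N'$, and $\|v\xi_+-\xi\|\le2\varepsilon$. This proves the claim.

Given unit vectors $\xi$ and $\eta$, choose $u\in U(P)$ with $\|u\cdot\omega_\xi-\omega_\eta\|<\varepsilon^2$. As $u\cdot\omega_\xi=\omega_{u\xi}$, we have $\|(u\xi)_+-\eta_+\|<\varepsilon$. Applying the claim to $u\xi$ and to $\eta$, we find $v\in U(N')$ with $\|uv\xi-\eta\|\le5\varepsilon$.

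(iii) Every normal state of $N$ is a vector state, and $\omega_{uv\xi}=u\cdot\omega_\xi$ for $u\in U(P)$ and $v\in U(N')$. Q.E.D.

## II. Transitive extensions

Let $M$ be a von Neumann algebra and let $k\geq1$. Let $\widehat M$ be the crossed product of $M^{\bar\otimes(k+1)}$ by the action of $\mathbf Z/(k+1)\mathbf Z$ which permutes the factors cyclically. Its elements are written uniquely as $\sum_{j=0}^k y_jw^j$ with $y_j\in M^{\bar\otimes(k+1)}$. Here $w$ is a unitary with $w^{k+1}=1$ and
$$w(x_0\otimes x_1\otimes\dots\otimes x_k)w^*=x_k\otimes x_0\otimes\dots\otimes x_{k-1}.$$
The map $F(\sum y_jw^j)=y_0$ is a faithful normal conditional expectation, and it commutes with conjugation by $w$. We identify $M$ with $M\otimes1\otimes\dots\otimes1$.

**Proposition 2.1.** *Let $\varphi$ and $\psi$ be faithful normal states on $M$. There is a faithful normal conditional expectation $E\colon\widehat M\to M$ such that*

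(i) $\|w\cdot(\varphi\circ E)-\psi\circ E\|\le\pi/\sqrt k$;

(ii) *$E((Q\cup\{w\})'')=Q$ for every von Neumann subalgebra $Q$ of $M$.*

*Moreover, $w$ and any finite subgroup of $U(M)$ generate a finite group, and $\widehat M$ is injective when $M$ is.*

**Proof.** For $0\le j\le k$, put $\theta_j=j\pi/(2k)$ and
$$\omega_j=(\cos^2\theta_j)\,\varphi+(\sin^2\theta_j)\,\psi .$$
These are faithful normal states, with $\omega_0=\varphi$ and $\omega_k=\psi$. Hence
$$E=(\mathrm{id}\otimes\omega_1\otimes\dots\otimes\omega_k)\circ F$$
is a faithful normal conditional expectation onto $M$.

(i) We have $\varphi\circ E=(\omega_0\otimes\dots\otimes\omega_k)\circ F$. Therefore
$$w\cdot(\varphi\circ E)=(\psi\otimes\omega_0\otimes\dots\otimes\omega_{k-1})\circ F,$$
$$\psi\circ E=(\psi\otimes\omega_1\otimes\dots\otimes\omega_k)\circ F.$$
Represent $\varphi$ and $\psi$ by unit vectors $\xi$ and $\eta$ in a normal representation of $M$. In the doubled representation, $\omega_j$ is induced by $\zeta_j=(\cos\theta_j)\xi\oplus(\sin\theta_j)\eta$. The unit vectors
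$$Z=\eta\otimes\zeta_0\otimes\dots\otimes\zeta_{k-1},\qquad Z'=\eta\otimes\zeta_1\otimes\dots\otimes\zeta_k$$
induce the two product states above, and
$$\langle Z,Z'\rangle=\cos^k\frac{\pi}{2k}\ge1-\frac{\pi^2}{8k}.$$
So the distance between the two states is at most $2\|Z-Z'\|\le\pi/\sqrt k$.

(ii) The algebra $(Q\cup\{w\})''$ consists of the sums $\sum y_jw^j$ with $y_j\in Q^{\bar\otimes(k+1)}$. The slice map $\mathrm{id}\otimes\omega_1\otimes\dots\otimes\omega_k$ is normal and sends the elementary tensors of $Q^{\bar\otimes(k+1)}$ into $Q$. This gives one inclusion. The other holds because $E$ fixes $Q$.

If $\Gamma\subset U(M)$ is a finite group, the elements $(\gamma_0\otimes\dots\otimes\gamma_k)w^j$ with $\gamma_i\in\Gamma$ form a finite group containing $\Gamma$ and $w$. Finally, injectivity is preserved by tensor products and by crossed products by finite groups. Q.E.D.

We need the following standard description of inductive limits.

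**Lemma 2.2.** *Let $N_0\subset N_1\subset\cdots$ be von Neumann algebras, with faithful normal conditional expectations $E_n\colon N_{n+1}\to N_n$. There is a von Neumann algebra $N$ generated by $\bigcup N_n$, with faithful normal conditional expectations $F_n\colon N\to N_n$, such that*

(i) *$F_n$ coincides with $E_n\circ\dots\circ E_{m-1}$ on $N_m$ for $m>n$;*

(ii) *$\|\chi\circ F_n-\chi\|\to0$ for every $\chi\in N_*$.*

**Proof.** Formula (i) defines $F_n$ on $\mathcal A=\bigcup N_m$. Extend a faithful normal state of $N_0$ to a state $\rho$ of $\mathcal A$ by composing with $F_0$. Let $(K,\xi)$ be the GNS construction of $\rho$, let $N=\mathcal A''$, and let $e_n$ be the projection onto $K_n=\overline{N_n\xi}$. The algebra $N_n$ acts normally and faithfully on each $K_m$ with $m\geq n$, hence on $K$.

By [Tak], the modular conjugation of $(N_m,\rho)$ restricts on $K_n$ to that of $(N_n,\rho)$. These conjugations thus define a conjugation $J$ of $K$ with $J\mathcal AJ\subset N'$. So $\xi$ is cyclic for $N'$, and $\rho$ extends to a faithful normal state of $N$.

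For $x\in\mathcal A$ we have $e_nxe_n=F_n(x)e_n$. Since $N_ne_n$ is weakly closed and isomorphic to $N_n$, this formula extends $F_n$ to a normal conditional expectation on $N$. It preserves $\rho$, so it is faithful.

The functionals $x\mapsto\rho(b^*xa)$ with $a,b\in\mathcal A$ span a dense subspace of $N_*$. Each of them is invariant under $F_n$ for large $n$. This gives (ii). Q.E.D.

**Theorem 2.3.** *Let $N_0$ be a von Neumann algebra. There exist a type $\mathrm{III}_1$ factor $N\supset N_0$, a faithful normal conditional expectation $E\colon N\to N_0$, and a countable locally finite group $\Gamma\subset U(N)$ with the following properties.*

(i) *The group $\Gamma$ is transitive in $N$.*

(ii) *For every von Neumann subalgebra $Q$ of $N_0$, the algebra $\widetilde Q=(Q\cup\Gamma)''$ is a transitive subfactor of $N$, and $E$ maps the unit ball of $\widetilde Q$ onto that of $Q$.*

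(iii) *We have $\Gamma''\cong R_\infty$ and $E(\Gamma'')=\mathbf C$.*

(iv) *If $N_0$ is injective, then $N\cong R_\infty$.*

**Proof.** Fix a sequence of triples $(n(m),i(m),j(m))$, $m\geq0$, with $n(m)\le m$, in which every triple of nonnegative integers occurs infinitely often. We construct algebras $N_m$ by induction. As soon as $N_m$ is defined, we choose a sequence $(\varphi_{m,i})_i$ of faithful normal states which is dense in $S(N_m)$.

Suppose that $N_0\subset\dots\subset N_m$ and $E_0,\dots,E_{m-1}$ have been constructed, and write $(n,i,j)$ for the $m$-th triple. Composing $\varphi_{n,i}$ and $\varphi_{n,j}$ with $E_n\circ\dots\circ E_{m-1}$, we get two faithful normal states on $N_m$. Apply Proposition 2.1 to these states, with $k=m+1$. This provides an algebra $N_{m+1}$, an expectation $E_m\colon N_{m+1}\to N_m$ and a unitary $w_m\in N_{m+1}$.

Let $N$ and $F_n$ be given by Lemma 2.2. Put $E=F_0$, and let $\Gamma$ be the group generated by the $w_m$. By Proposition 2.1 and induction, $w_0,\dots,w_m$ generate a finite group for each $m$. So $\Gamma$ is countable and locally finite.

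(i) The expectation $F_{m+1}$ commutes with conjugation by $w_m$. Hence, whenever the $m$-th triple is $(n,i,j)$,
$$\|w_m\cdot(\varphi_{n,i}\circ F_n)-\varphi_{n,j}\circ F_n\|\le\frac{\pi}{\sqrt{m+1}}. \tag{1}$$
Let $\varphi,\psi\in S(N)$ and $\varepsilon>0$. By Lemma 2.2 (ii), there is a triple $(n,i,j)$ with
$$\|\varphi-\varphi_{n,i}\circ F_n\|<\varepsilon,\qquad\|\psi-\varphi_{n,j}\circ F_n\|<\varepsilon .$$
This triple occurs for arbitrarily large $m$, so (1) gives $\|w_m\cdot\varphi-\psi\|<3\varepsilon$ for some $m$. Thus $\Gamma$ is transitive. Since $w_0$ is not a scalar, $N\ne\mathbf C$, and $N$ is a type $\mathrm{III}_1$ factor by Proposition 1.2.

(ii) The algebra $\widetilde Q$ contains $\Gamma$, so it is a transitive subfactor. Put $Q_0=Q$ and $Q_{m+1}=(Q_m\cup\{w_m\})''$. Proposition 2.1 (ii) gives $E_m(Q_{m+1})=Q_m$, whence $E(Q_m)=Q$ for all $m$. The union of the $Q_m$ is weakly dense in $\widetilde Q$ and $E$ is normal, so $E(\widetilde Q)=Q$. The assertion about unit balls follows, because $E$ is a contraction which fixes $Q$.

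(iii) The algebra $\Gamma''$ is generated by an increasing sequence of finite dimensional subalgebras. It is a type $\mathrm{III}_1$ factor by Proposition 1.2, hence isomorphic to $R_\infty$. The second assertion is (ii) for $Q=\mathbf C$.

(iv) If $N_0$ is injective, then so is every $N_m$, and so is the von Neumann algebra generated by their increasing union. Q.E.D.

**Corollary 2.4.** *There is a transitive pair $(A,B)$ on $H$ with $A\cong B\cong R_\infty$ and $A\neq B'$. Moreover, there are two unit vectors $\xi,\eta$ inducing the same state on $B$ such that $\eta$ is orthogonal to $A\xi$.*

**Proof.** Apply Theorem 2.3 to $N_0=M_2(\mathbf C)$. Represent $N$ on the GNS space of $\mathrm{tr}\circ E$, with cyclic vector $\xi$. Put $A=\Gamma''$ and $B=N'$. Both are injective type $\mathrm{III}_1$ factors, and the pair is transitive by Proposition 1.2 (ii).

Take a unitary $x\in N_0$ of trace zero and put $\eta=x\xi$. Since $x\in B'$, the vectors $\xi$ and $\eta$ induce the same state on $B$. For $a\in A$, the element $E(a)$ is a scalar, so
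$$\langle a\xi,\eta\rangle=\mathrm{tr}(x^*E(a))=0 .$$
In particular $x\notin A$. Q.E.D.

**Remark 2.5.** The factors $A$ and $B$ are generated by commuting copies of the UHF algebra $\bigotimes_{\mathbf N}M_2(\mathbf C)$, and together they generate $B(H)$. They are therefore the two half-chain algebras of a pure state of a two-sided spin chain. No translation invariance is asserted.

## III. Duality

We first show that the inclusions constructed above are necessarily singular. We refer to [Haa2] for operator valued weights. A faithful normal conditional expectation is a particular case.

**Proposition 3.1.** *Let $P$ be transitive in $N$. If there is a faithful normal semifinite operator valued weight $T$ from $N$ to $P$, then $P=N$.*

*Consequently, a transitive pair $(A,B)$ in which $B$ is a type III factor satisfies Haag duality if and only if there is such a weight from $B'$ to $A$.*

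**Proof.** We may assume that $N\neq\mathbf C$. By semifiniteness, $T(x)$ is bounded for some nonzero $x\in N_+$. Passing to a spectral projection of $x$, we obtain a nonzero projection $e\in N$ with $c=\|T(e)\|<\infty$. Choose $\omega\in S(N)$ with $\omega(e)=1$.

Let $\varphi\in S(P)$, and let $\chi$ be a nonzero positive normal functional on $N$ with $\chi\le\varphi\circ T$. Given $\varepsilon>0$, there is $u\in U(P)$ with $\|u\cdot\omega-\chi/\chi(1)\|<\varepsilon$. Since $(u\cdot\omega)(ueu^*)=1$, we get
$$(1-\varepsilon)\chi(1)\le\chi(ueu^*)\le\varphi(uT(e)u^*)\le c .$$
Hence $\chi(1)\le c$. By [Haa0], a normal weight is the pointwise supremum of the positive normal functionals which it dominates. So $\varphi(T(1))\le c$ for all $\varphi\in S(P)$, and $T(1)$ is bounded.

The operator $T(1)$ commutes with the factor $P$, so it is a positive scalar. Thus a multiple $G$ of $T$ is a normal conditional expectation onto $P$. The set
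$$\{\psi\in S(N):\psi=\psi\circ G\}$$
is nonempty, closed and invariant under $U(P)$. It is therefore all of $S(N)$, which means that $G$ is the identity.

The last assertion follows from Proposition 1.2 (iii). Q.E.D.

Let $\mathrm{vN}(H)$ be the set of von Neumann algebras on $H$. The Effros–Maréchal topology is the weakest one for which the maps $M\mapsto\|\chi|_M\|$, $\chi\in B(H)_*$, are continuous. We recall three facts from [HaWi1].

(a) The space $\mathrm{vN}(H)$ is Polish.

(b) The map $M\mapsto M'$ is continuous.

(c) If $M_n\to M$, then every $x\in M$ is the $*$-strong limit of a bounded sequence $x_n\in M_n$.

By (c), the set $\mathcal C$ of commuting pairs is closed in $\mathrm{vN}(H)^2$. Likewise, the set $\mathrm{SA}(N)$ of von Neumann subalgebras of a given $N\subset B(H)$ is closed in $\mathrm{vN}(H)$. Both are thus Polish spaces.

**Theorem 3.2.** (i) *The pairs $(A,B)$ such that $A$ is transitive in $B'$ and $A\neq B'$ form a dense $G_\delta$ subset of $\mathcal C$. Each of them is a transitive pair of type $\mathrm{III}_1$ factors which generate $B(H)$, and there is no faithful normal semifinite operator valued weight from $B'$ to $A$.*

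(ii) *The proper transitive subfactors of $R_\infty$ form a dense $G_\delta$ subset of $\mathrm{SA}(R_\infty)$.*

**Proof.** (i) Let $\mathcal T$ be the set of $(A,B)\in\mathcal C$ for which $A$ is transitive in $B'$. We first check that $\mathcal T$ is a $G_\delta$.

For $\varphi,\psi\in S(B(H))$ and $\varepsilon>0$, let $\mathcal O(\varphi,\psi,\varepsilon)$ be the set of pairs for which some $u\in U(A)$ satisfies
$$\|(u\cdot\varphi-\psi)|_{B'}\|<\varepsilon .$$
Suppose that $(A_n,B_n)$ converges to such a pair $(A,B)$. Write $u=e^{ih}$ with $h=h^*\in A$. By (c), $h$ is the strong limit of a bounded sequence of selfadjoint elements $h_n\in A_n$. Then $u_n=e^{ih_n}$ converges strongly to $u$, so $u_n\cdot\varphi\to u\cdot\varphi$ in norm. Together with (b), this gives
$$\|(u_n\cdot\varphi-\psi)|_{B_n'}\|\longrightarrow\|(u\cdot\varphi-\psi)|_{B'}\| .$$
So $\mathcal O(\varphi,\psi,\varepsilon)$ is open. Every normal state of $B'$ extends to a normal state of $B(H)$. Hence $\mathcal T$ is the intersection of the sets $\mathcal O(\varphi,\psi,1/n)$, where $\varphi$ and $\psi$ run through a countable dense subset of $S(B(H))$.

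To prove density, we use the following observation. Let $V\colon H\to K$ be an isometry into a separable Hilbert space. Choose unitaries $V_n\colon H\to K$ which agree with $V$ on the first $n$ vectors of an orthonormal basis. For $\chi\in B(H)_*$, the functionals $\chi(V_n^*\,\cdot\,V_n)$ converge in norm to $\chi(V^*\,\cdot\,V)$. Consequently, for von Neumann algebras $L\subset B(K)$ and $M\subset B(H)$,
$$V^*\,\mathrm{Ball}(L)\,V=\mathrm{Ball}(M)\quad\Longrightarrow\quad V_n^*LV_n\to M. \tag{2}$$

Let $(A,B)\in\mathcal C$. Apply Theorem 2.3 with $N_0=B'$ and $Q=A$. Let $E(x)=V^*\pi(x)V$ be the minimal Stinespring dilation of $E\colon N\to N_0\subset B(H)$. The representation $\pi$ is normal and acts on a separable space $K$. It is faithful because $N$ is a factor. By Theorem 2.3 (ii),
$$V^*\,\mathrm{Ball}(\pi(\widetilde A))\,V=\mathrm{Ball}(A).$$

Since $E$ fixes $N_0$, expanding $\|\pi(y)V\xi-Vy\xi\|^2$ shows that $\pi(y)V=Vy$ for $y\in N_0$. Thus $V^*\pi(N)'V\subset N_0'=B$. Conversely, let $b\in B$. It commutes with the range of $E$, so by [Arv, Theorem 1.3.1] the formula
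$$\tilde b\,\pi(x)V\xi=\pi(x)Vb\xi$$
defines an operator $\tilde b\in\pi(N)'$ with $\|\tilde b\|\le\|b\|$ and $V^*\tilde bV=b$. Hence
$$V^*\,\mathrm{Ball}(\pi(N)')\,V=\mathrm{Ball}(B).$$
The pairs $(V_n^*\pi(\widetilde A)V_n,\ V_n^*\pi(N)'V_n)$ belong to $\mathcal T$, and they converge to $(A,B)$ by (2). So $\mathcal T$ is dense.

By (b), the pairs satisfying Haag duality form a closed subset of $\mathcal C$. This subset has empty interior. Indeed, for any $(A,B)\in\mathcal C$, the pair $(A\otimes1,B\otimes1)$ on $H\otimes\mathbf C^2$ violates duality, and by (2) it has unitary conjugates converging to $(A,B)$.

The first assertion now follows from Baire's theorem. If $A\ne B'$, then $B'\neq\mathbf C$, and the other assertions follow from Propositions 1.2 and 3.1.

(ii) Write $R=R_\infty\subset B(H)$. The transitive subalgebras of $R$ form a $G_\delta$, being the preimage of $\mathcal T$ under $Q\mapsto(Q,R')$. We show that they are dense.

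Realize $R$ as an infinite tensor product of $2\times2$ matrix algebras, with product state $\rho$. Let $D_m$ be the product of the first $m$ factors. Then $R=D_m\otimes R^m$, where $R^m=D_m'\cap R$, and $\rho$ restricts to a state $\rho^m$ on $R^m$. The functionals $\chi_m\otimes\rho^m$, with $\chi_m\in(D_m)_*$, form an increasing sequence of subspaces of $R_*$ whose union is dense.

Given $Q\in\mathrm{SA}(R)$, apply Theorem 2.3 with $N_0=R$. We obtain $N\cong R$, an expectation $E\colon N\to R$ and a transitive subfactor $\widetilde Q$. Write $N=D_m\otimes N^m$, where $N^m=D_m'\cap N$. Since $E$ is a $D_m$-bimodule map, it has the form $\mathrm{id}\otimes E^m$, with $E^m\colon N^m\to R^m$.

Both $N^m$ and $R^m$ are injective type $\mathrm{III}_1$ factors. By [Haa3] and [CoSt], there is an isomorphism $\beta_m\colon N^m\to R^m$ with
$$\|\rho^m\circ\beta_m-\rho^m\circ E^m\|<1/m .$$
Put $\alpha_m=\mathrm{id}\otimes\beta_m\colon N\to R$. For $\chi=\chi_m\otimes\rho^m$ we have $\|\chi\circ\alpha_m-\chi\circ E\|\le\|\chi\|/m$. By density, $\chi\circ\alpha_m\to\chi\circ E$ in norm for every $\chi\in R_*$. Using Theorem 2.3 (ii), we get
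$$\|\chi|_{\alpha_m(\widetilde Q)}\|=\|(\chi\circ\alpha_m)|_{\widetilde Q}\|\longrightarrow\|(\chi\circ E)|_{\widetilde Q}\|=\|\chi|_Q\| .$$
Thus the transitive subfactors $\alpha_m(\widetilde Q)$ of $R$ converge to $Q$.

Finally, $D_m\to R$ by Kaplansky's density theorem, so $R$ is not an isolated point of $\mathrm{SA}(R)$. Removing it from the set of transitive subalgebras leaves a dense $G_\delta$. Q.E.D.

**Remark 3.3.** The proof of (ii) relies on the uniqueness of $R_\infty$. We do not know whether every type $\mathrm{III}_1$ factor has a proper transitive subfactor.
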